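\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Emc}{\mathcal{E}}
\newcommand{\Hmc}{\mathcal{H}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\e}{\epsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Flag-transitive symmetric designs with exceptional socle]{The flag-transitive symmetric designs with exceptional socle of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

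\begin{abstract}
We determine all nontrivial symmetric designs with a flag-transitive almost simple automorphism group whose socle is an exceptional group of Lie type. Point-primitivity is not assumed. The socle is always $G_2(q)$. The point-primitive examples are the designs of the split Cayley hexagon and its dual, together with two designs for $G_2(3)$; this proves and sharpens a conjecture of Alavi, Bayat and Daneshkhah. There are exactly three point-imprimitive examples. Two are the complements of $PG(11,2)$ and $PG(11,4)$. The third admits $G_2(16){:}4$ and has the parameters of the complement of $PG(11,4)$, but is not isomorphic to it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a \emph{symmetric $(v,k,\lambda)$ design} $\Dmc$ there are $v$ points and $v$ blocks, each block is a set of $k$ points, and any two points lie in exactly $\lambda$ blocks. The design is \emph{nontrivial} when $2<k<v-1$. A group of automorphisms of $\Dmc$ is \emph{flag-transitive} if it has a single orbit on incident point-block pairs. It is \emph{point-primitive} or \emph{point-imprimitive} according to its action on the points.

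Alavi, Bayat and Daneshkhah \cite{ABD} studied flag-transitive, point-primitive almost simple groups whose socle $X$ is an exceptional group of Lie type. Their main theorem, recalled as Theorem~\ref{thm:ABD} below, leaves three infinite families of possible parameters: two for $X=G_2(q)$ and one for $X=E_6(q)$. They conjectured that the last family does not occur \cite[Conjecture 1.2]{ABD}, and they asked for a description of the designs \cite[Question 1.5]{ABD}. Flag-transitive point-imprimitive symmetric designs have been studied under numerical restrictions \cite{GM,Mo,PZ}, and have been classified for sporadic socles \cite{AD}. We solve the problem for exceptional socles, with no assumption on the parameters or on the action on points.

\begin{theorem}\label{thm:main}
Let $\Dmc$ be a nontrivial symmetric $(v,k,\lambda)$ design, and let $G$ be a flag-transitive automorphism group of $\Dmc$ with point-stabiliser $H$. Suppose that $G$ is almost simple and that its socle $X$ is an exceptional group of Lie type. Then $X=G_2(q)$ and, up to isomorphism, $(\Dmc,G)$ is as in one of the lines of {\rm Table~\ref{tbl:main}}. Conversely, every line of the table gives a flag-transitive symmetric design.
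\end{theorem}

\begin{table}[h]
\centering\small
\caption{The designs in Theorem~\ref{thm:main}. Here $\phi$ generates the group of field automorphisms of $X=G_2(q)$, and $P_1$, $P_2$ are its maximal parabolic subgroups.}\label{tbl:main}
\begin{tabular}{cllllll}
\hline\noalign{\smallskip}
Line & $\Dmc$ & $v$ & $k$ & $\lambda$ & $G$ & $H\cap X$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
1 & $\Hmc_1(q)$ & $(q^6-1)/(q-1)$ & $q^5$ & $q^4(q-1)$ & $X\leq G\leq X\langle\phi\rangle$ & $P_1$\\
2 & $\Hmc_2(q)$ & $(q^6-1)/(q-1)$ & $q^5$ & $q^4(q-1)$ & $X\leq G\leq X\langle\phi\rangle$ & $P_2$\\
3 & $\Omc^-$ & $351$ & $126$ & $45$ & $G_2(3)$ & $SU_3(3){:}2$\\
4 & $\Omc^+$ & $378$ & $117$ & $36$ & $G_2(3)$ & $SL_3(3){:}2$\\
5 & $\Emc_1(2)$ & $2^{12}-1$ & $2^{11}$ & $2^{10}$ & $G_2(4){:}2$ & index $3$ in $P_1$\\
6 & $\Emc_1(4)$ & $(4^{12}-1)/3$ & $4^{11}$ & $3\cdot4^{10}$ & $G_2(16){:}4$ & index $5$ in $P_1$\\
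7 & $\Emc_2(4)$ & $(4^{12}-1)/3$ & $4^{11}$ & $3\cdot4^{10}$ & $G_2(16){:}4$ & index $5$ in $P_2$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

The designs are defined in Section~\ref{sec:example}. Those in lines 1--4 are known \cite{BGMV,De,DK}. Those in lines 5 and 6 are the complements of $PG(11,2)$ and $PG(11,4)$. Their groups occur in the classification of antiflag-transitive collineation groups by Cameron and Kantor \cite{CK}, as corrected in \cite[Theorem III]{Ka} after an observation of Inglis and Saxl. The design in line 7 appears to be new.

\begin{corollary}\label{cor:prim}
The point-primitive pairs $(\Dmc,G)$ in {\rm Theorem~\ref{thm:main}} are those in lines $1$--$4$ of {\rm Table~\ref{tbl:main}}. In particular, {\rm\cite[Conjecture 1.2]{ABD}} is true, and the family with $H\cap X=SL_3^\e(q){:}2$ occurs only for $q=3$.
\end{corollary}

The designs in lines 1--4 are defined on subspaces of a split Cayley algebra, so \cite[Question 1.5]{ABD} has a positive answer. The family for $E_6(q)$ involves an action of rank $3$, and it can also be excluded by means of Dempwolff's classification \cite{De}. We give a short direct argument. Most of the paper is concerned with imprimitive groups, for which we obtain the following.

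\begin{corollary}\label{cor:imprim}
Under the hypotheses of {\rm Theorem~\ref{thm:main}}, the group $G$ is point-primitive unless it is $\Aut(G_2(4))$ or $\Aut(G_2(16))$. It is point-primitive whenever $G$ is simple or $\lambda<1024$.
\end{corollary}

\subsection{Outline of proofs}

The primitive case is deduced from the reduction theorem of \cite{ABD}, which we use as published. The proof of that theorem involves computer calculations; the arguments given here need none.

Suppose that $H<M<G$, and let $\kappa=k/\gcd(k,\lambda)$. Then $\kappa$ divides $|M:H|-1$, while $\gcd(k,v)<\kappa$. In Section~\ref{sec:pre} we turn these two facts into inequalities for $M$. One of them is $|M|^2>4|G|$, which leaves only parabolic subgroups and the short list in Section~\ref{sec:large}. In Section~\ref{sec:proof} we eliminate that list, using the subdegrees in Section~\ref{sec:subdeg}. We then show that $H$ contains a maximal unipotent subgroup of $X$, and that $\Dmc$ has one of the hexagon designs as a quotient. This forces $q=4$ or $16$.

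\subsection{Definitions and notation}

Throughout, $q=p^a$ with $p$ prime, and $\e=\pm1$. The exceptional groups of Lie type are the simple groups
\[
{}^2B_2(q),\ {}^2G_2(q),\ {}^2F_4(q),\ {}^3D_4(q),\ G_2(q),\ F_4(q),\ E_6^\e(q),\ E_7(q),\ E_8(q),
\]
where $E_6^-(q)={}^2E_6(q)$. The classical groups $G_2(2)'$ and ${}^2G_2(3)'$ are not included. Neither is the Tits group, which is counted as sporadic, as in \cite{ABD}.

We write $\hat X$ for the group of inner-diagonal automorphisms of $X$, and $e=|\hat X:X|$. For $Y\leq G$ we put $Y_0=Y\cap X$, and call $Y$ \emph{parabolic} if $Y_0$ is. The parabolic subgroup of $X$ obtained by deleting a set $I$ of nodes of the (relative) Dynkin diagram is $P_I$, with Bourbaki's labelling. For $M<G$, we let $f(M)$ be the greatest common divisor of the nontrivial subdegrees of $G$ on the cosets of $M$. It divides $|G:M|-1$. The $p$-part and $p'$-part of an integer $n$ are $n_p$ and $n_{p'}$, and $\Phi_5=(q^5-1)/(q-1)$.

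Maximal subgroups of classical groups of small dimension and of $G_2(q)$ are taken from \cite[Chapter 8]{BHR}, and those of $F_4(2)$, $J_2$ and $Fi_{22}$ from \cite{Atlas,Cr}. Minimal permutation degrees are taken from \cite[Table 4]{GMPS}.

\section{Examples and comments}\label{sec:example}

Let $X=G_2(q)$. Let $\Gamma_1$ be the split Cayley hexagon and $\Gamma_2$ its dual, so that $P_i$ stabilises a point of $\Gamma_i$. The points of $\Gamma_i$ are the $i$-dimensional subspaces of the split Cayley algebra on which the product vanishes. There are $(q^6-1)/(q-1)$ of them. The unipotent radical of $P_i$ is regular on the $q^5$ points opposite to the point fixed by $P_i$.

The design $\Hmc_i(q)$ has the points of $\Gamma_i$ as its points, and the sets of points opposite to a given point as its blocks. It is the complement of the hexagon design of \cite{DK}. Thus
\begin{equation}\label{eq:opp}
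\text{exactly $q^4(q-1)$ points of $\Gamma_i$ are opposite to each of two given distinct points.}
\end{equation}
Every group between $X$ and $X\langle\phi\rangle$ is flag-transitive on $\Hmc_i(q)$. For $p=3$ a graph automorphism interchanges the two designs.

The points of $\Omc^\e$ are the nonsingular $1$-spaces of the $7$-dimensional orthogonal $\Fbb_3G_2(3)$-module whose perpendicular space has type $\e$. A block consists of the points perpendicular to a given point. These are symmetric designs on which $G_2(3)$ is flag-transitive; see \cite{BGMV,De} and \cite[Section 2]{ABD}.

For the remaining examples, let $q=q_0^2$ with $q_0\in\{2,4\}$, and let $G=X\langle\phi\rangle$. Let $T$ be a split maximal torus of $X$, and let $\beta_1$ and $\beta_2$ be the highest short root and the highest long root. Let $V_i$ be the irreducible $\Fbb_qX$-module of highest weight $\beta_i$, of dimension $6$ or $14$ respectively. The module $V_i$ and its nondegenerate invariant bilinear form $(\ ,\ )$ are defined over $\Fbb_2$. So $\phi$ acts semilinearly, fixes a highest weight vector, and satisfies $(x^\phi,y^\phi)=(x,y)^2$.

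Let $C_i$ be the $X$-orbit of a highest weight vector. Every root maps $T$ onto $\Fbb_q^*$, so $C_i$ is closed under nonzero scalars. The $1$-spaces $\langle x\rangle$ with $x\in C_i$ may be identified with the points of $\Gamma_i$. By the Bruhat decomposition, any two of them can be moved simultaneously to weight spaces for roots $\gamma,\delta$ of the same length as $\beta_i$. They are opposite exactly when $\delta=-\gamma$, that is, when they are not perpendicular.

Write $[x]=\Fbb_{q_0}^*x$. Define $\Emc_i(q_0)$ to have points $[x]$ for $x\in C_i$, and, for each point $[y]$, a block
\[
B_y=\{[x] : (x,y)\notin\Fbb_{q_0}\}.
\]
This is an instance of the familiar construction of symmetric designs from balanced generalised weighing matrices (see \cite{JK}), provided that the matrix with entries $(x,y)\Fbb_{q_0}^*$ is balanced. We now decide when it is.

\begin{proposition}\label{prop:example}
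The group $G$ is flag-transitive and point-imprimitive on $\Emc_i(q_0)$. Moreover:
\begin{enumerate}[\rm(a)]
\item $\Emc_1(2)$, $\Emc_1(4)$ and $\Emc_2(4)$ are symmetric designs with parameters as in {\rm Table~\ref{tbl:main}};
\item $\Emc_2(2)$ is not a symmetric design;
\item $\Emc_1(q_0)$ is the complement of $PG(11,q_0)$, and $\Emc_2(4)$ is not isomorphic to $\Emc_1(4)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over each point of $\Gamma_i$ lie $q_0+1$ points of $\Emc_i(q_0)$, so $G$ is imprimitive. We have $v=(q_0^{12}-1)/(q_0-1)$ and $k=q_0q^5$. Let $y$ be a highest weight vector fixed by $\phi$. For each $\theta\ne0$, the unipotent radical of $P_i$ is transitive on $\{x\in C_i:(x,y)=\theta\}$. Also $\langle\phi\rangle$ is transitive on the nonidentity elements of $Z=\Fbb_q^*/\Fbb_{q_0}^*$, because $2$ is a primitive root modulo $3$ and modulo $5$. Hence $G$ is flag-transitive.

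Let $[x]\neq[x']$. If $\langle x\rangle=\langle x'\rangle$, these points lie on $(q_0-1)q^5$ common blocks. Otherwise, let $\Omega$ be the set of points $\langle y\rangle$ opposite to both $\langle x\rangle$ and $\langle x'\rangle$, and define
\[
\psi:\Omega\to Z,\qquad \psi(\langle y\rangle)=(x,y)(x',y)^{-1}\,\Fbb_{q_0}^*.
\]
An element of $\Omega$ gives $q_0$ common blocks if its image is $1$, and $q_0-1$ otherwise. So there are $(q_0-1)|\Omega|+|\psi^{-1}(1)|$ common blocks. By \eqref{eq:opp}, this equals $(q_0-1)q^5$ if and only if
\begin{equation}\label{eq:bal}
|\psi^{-1}(1)|=|\Omega|/|Z|=q^4(q_0-1).
\end{equation}
We may assume that $x$ and $x'$ have weights $\gamma\neq\delta$. Then $T$ acts on $\Omega$, and $\tau\in T$ multiplies the value of $\psi$ by $(\delta-\gamma)(\tau)$. Now $\delta-\gamma$ is $j$ times a root. Here $j\in\{1,2\}$, except that $j=3$ for two long roots at an angle of $120^\circ$. If $j$ is prime to $q_0+1$, then $T$ permutes the fibres of $\psi$ transitively and \eqref{eq:bal} holds. This proves (a).

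Let $i=2$, $q=4$ and $j=3$. Then $T$ has order $9$ and preserves each fibre of $\psi$. Every root is nontrivial on $T$, so the Bruhat decomposition shows that the only points of $\Gamma_2$ fixed by $T$ are the six long root spaces. None of these is opposite to both $\langle x\rangle$ and $\langle x'\rangle$. Thus $3$ divides $|\psi^{-1}(1)|$, whereas \eqref{eq:bal} requires the value $256$. This proves (b).

Since $|C_1|=q^6-1$, we have $C_1=V_1\setminus\{0\}$. The subfield $\Fbb_{q_0}$ is the kernel of the trace $\Fbb_q\to\Fbb_{q_0}$. So the blocks of $\Emc_1(q_0)$ are the complements of the $\Fbb_{q_0}$-hyperplanes of $V_1$.

Suppose that $\Emc_2(4)\cong\Emc_1(4)$. As $G_2(16)$ has trivial Schur multiplier, it then acts linearly on $\Fbb_4^{12}$. It is transitive on $1$-spaces, and the stabiliser of a $1$-space lies in a conjugate of $P_2$. This module is irreducible, so over $\overline{\Fbb}_2$ it is a direct sum of nontrivial irreducible modules of dimension at most $12$. All of these are Frobenius twists of $V_1$ \cite{Lu}. Hence $O^{2'}(P_1)$ fixes a nonzero vector. But $O^{2'}(P_1)$ lies in no conjugate of $P_2$. This proves (c).
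\end{proof}

\section{Preliminaries}\label{sec:pre}

In this section, $\Dmc$, $G$ and $X$ satisfy the hypotheses of Theorem~\ref{thm:main}. We fix a flag $(\alpha,B)$ and put $H=G_\alpha$ and $K=G_B$. The dual of $\Dmc$ has the same parameters and satisfies the same hypotheses, with $H$ and $K$ interchanged. Every automorphism of $\Dmc$ fixes equally many points and blocks \cite[Chapter 3]{La}.

\begin{theorem}[{\cite[Theorem 1.1]{ABD}}]\label{thm:ABD}
If $G$ is point-primitive, then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $X=G_2(q)$, $H_0$ is a maximal parabolic subgroup, $v=(q^6-1)/(q-1)$ and $k=q^5$;
\item $X=G_2(q)$ with $p=3$, $H_0=SL_3^\e(q){:}2$, $v=q^3(q^3+\e)/2$ and $k=q^3(q^3-\e)/6$;
\item $X=E_6(q)$, $H_0$ is parabolic with Levi factor of type $D_5$, and $k\equiv1\pmod{w}$, where $w=q^3+\sum_{i=0}^{11}q^i$.
\end{enumerate}
\end{theorem}

Write
\[
\rho=\frac{\lambda}{k}=\frac{\mu}{\kappa},\qquad\text{where }\gcd(\mu,\kappa)=1 .
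\]
Then $1\leq\mu<\kappa$. Also $\kappa$ divides $k$, and $k$ divides $|H|$.

\begin{lemma}\label{lem:basic}
If $\Lambda$ is an $H$-invariant set of points with $\alpha\notin\Lambda$, then $|B\cap\Lambda|=\rho|\Lambda|$, and so $\kappa$ divides $|\Lambda|$. Moreover, $v<\kappa k$, and $\gcd(k,v)$ divides $\kappa-\mu$.
\end{lemma}

\begin{proof}
The group $H$ is transitive on the $k$ blocks through $\alpha$, so double counting gives $k|B\cap\Lambda|=\lambda|\Lambda|$. In particular $k-1=\rho(v-1)$, that is, $\kappa k=\mu v+(\kappa-\mu)$.
\end{proof}

Whenever $H<M<G$, we use the following notation. The images of $\Delta=\alpha^M$ form a $G$-invariant partition $\Sigma$ of the points. We let $S$ be the set of classes that meet $B$, and put
\[
c=|M:H|,\qquad d=|G:M|,\qquad \ell=|B\cap\Delta|,\qquad t=d-|S|.
\]
By flag-transitivity, $S$ is a $K$-orbit, $B\cap\Delta$ is a $(K\cap M)$-orbit, and $k=\ell|S|$. The next lemma restates standard relations; compare \cite{CZ,PZ}.

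\begin{lemma}\label{lem:imp}
Let $H<M<G$. Then:
\begin{enumerate}[\rm(a)]
\item $\ell-1=\rho(c-1)$; hence $c\equiv1\pmod\kappa$, $1<\ell<c$ and $\rho c<\ell$;
\item $\kappa$ divides $f(M)$, and hence $d-1$;
\item $\ell t=(1-\rho)(d-1)$; hence $0<t<d/2$;
\item the images of $S$ under $G$ are the blocks of a $2$-design on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:basic} to $\Delta\setminus\{\alpha\}$. For (b), apply it to the union of the classes in a nontrivial $M$-orbit on $\Sigma$, and use $\gcd(c,\kappa)=1$. For (c), note that $\ell t=\ell d-k=d(\rho c+1-\rho)-(\rho cd+1-\rho)$. Finally, exactly $c^2\lambda/\ell^2$ blocks meet any two given classes, which gives (d).
\end{proof}

The following inequalities are our main tool.

\begin{lemma}\label{lem:key}
Let $H<M<G$, and put
\[
r=|M|/d,\qquad g=\gcd(|M|,d),\qquad h=\gcd(d-1,\kappa|M|).
\]
\begin{enumerate}[\rm(a)]
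\item We have $c^2<\kappa r$. Hence $\kappa<c<r$ and $r>4$.
\item We have $cg<\kappa^2r$, and hence $g<\kappa r<r^2$. If $\kappa\leq d_p$, the same inequalities hold with $\lcm(g,|M|_p)$ in place of $g$.
\item We have $\ell\leq(1-\rho)h$ and $c<(\kappa-1)h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $cd=v<\kappa k\leq\kappa|M|/c$ and $c\geq\kappa+1$.

(b) By Lemma~\ref{lem:basic}, $\gcd(k,g)\leq\gcd(k,d)<\kappa$. Both $k$ and $g$ divide $|M|$, so $kg\leq\gcd(k,g)|M|<\kappa|M|$. Now use $cd<\kappa k$. If $\kappa\leq d_p$, then $\gcd(k,d)<d_p$, so $k_p$ divides $d$ and therefore $g$. Replacing $g$ by $\lcm(g,|M|_p)$ then leaves $\gcd(k,g)$ unchanged, and the same argument applies.

(c) The integer $\kappa\ell$ divides $\kappa|M|$. By Lemma~\ref{lem:imp}(c) it also divides $(\kappa-\mu)(d-1)$. So it divides $(\kappa-\mu)h$. Finally, $c<\ell/\rho\leq\kappa\ell$.
\end{proof}

\begin{lemma}\label{lem:trans}
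The socle $X$ is transitive on points and on blocks.
\end{lemma}

\begin{proof}
Suppose that $M=HX$ is proper in $G$. Then $H<M$, and Lemma~\ref{lem:key}(c) gives $|X:H_0|=c<d^2\leq|\Out(X)|^2$. But the minimal degree of $X$ exceeds $|\Out(X)|^2$. The statement about blocks is the dual one.
\end{proof}

Consequently $c=|M_0:H_0|$ and $d=|X:M_0|$ whenever $H<M<G$.

\section{Some orbits and subdegrees of exceptional groups}\label{sec:subdeg}

In this section and the next, $G$ is any almost simple group with exceptional socle $X$. We refer to \cite[Chapter 2]{Ca} for parabolic subgroups. To each node $i$ is attached a parameter $q_i$: the corresponding minimal parabolic subgroup contains a Borel subgroup with index $q_i+1$. In untwisted groups all $q_i$ equal $q$. For ${}^2E_6(q)$, ${}^3D_4(q)$, ${}^2F_4(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$ the parameters are $(q,q,q^2,q^2)$, $(q,q^3)$, $(q,q^2)$, $(q^2)$ and $(q^3)$, respectively.

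\begin{lemma}\label{lem:parab}
\begin{enumerate}[\rm(a)]
\item If $Y<X$ has index prime to $p$, then $P=N_X(Y)$ is parabolic and $O^{p'}(P)\leq Y$.
\item The index $|X:P_I|$ is congruent to $1+\sum_{i\in I}q_i$ modulo $q\cdot\min_{i\in I}q_i$.
\item Let $P<R$ and $P'$ be parabolic subgroups of $X$. On the cosets of $P$ in $R$, the group $P'\cap R$ has exactly one orbit of length prime to $p$. Its length is either $|R:P|$ or less than $|R:P|/q$.
\item Let $M<G$ be parabolic with $G=MX$. If $M_0$ is $X$-conjugate to an opposite parabolic subgroup, then $f(M)$ is a power of $p$. This condition fails only if $X=E_6(q)$ and the type of $M_0$ is not invariant under the symmetry of the diagram.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is a form of Tits' lemma \cite[1.6]{Se}. Let $U\leq Y$ be a Sylow $p$-subgroup of $X$, and let $UT$ be a Borel subgroup. By the Bruhat decomposition, $O^{p'}(Y)$ is generated by conjugates of $U$ under monomial elements, so it is normalised by $T$. Thus $P=O^{p'}(Y)T$ is parabolic and $O^{p'}(P)=O^{p'}(Y)$. This last group has normaliser $P$, and $P/O^{p'}(P)$ is abelian. The claim follows.

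(b) The index is $\sum q_\sigma$, taken over the minimal coset representatives $\sigma$ in the Weyl group. Here $q_\sigma$ is the product of the parameters along a reduced word for $\sigma$. Every such word, apart from the empty one, involves a node of $I$.

(c) The group $Y=(P'\cap R)O_p(R)$ is parabolic and has the same orbits as $P'\cap R$. After conjugating in $R$, we may assume that $Y\cap P$ contains a Borel subgroup $UT$. As $U$ fixes just one coset of $P$, the only $Y$-orbit of length prime to $p$ is the one containing that coset. Write
\[
|R:P|=\sum_{\sigma\in E}q_\sigma,\qquad |Y:Y\cap P|=\sum_{\sigma\in E'}q_\sigma,
\]
where $E'\subseteq E$ are the sets of minimal coset representatives. Let $m$ and $m'$ be the largest terms of these sums. Multiplication by the longest element of the relevant Weyl group shows that the terms are permuted by $q_\sigma\mapsto m/q_\sigma$ and by $q_\sigma\mapsto m'/q_\sigma$, respectively. The set $E'$ is closed downwards in the Bruhat order on $E$. So if $E'\neq E$, it omits the longest element of $E$, and $m'\leq m/q$. Then
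\[
|Y:Y\cap P|=m'\sum_{\sigma\in E'}q_\sigma^{-1}<\frac mq\sum_{\sigma\in E}q_\sigma^{-1}=\frac{|R:P|}{q}.
\]

(d) The parabolic subgroups opposite to $M_0$ form an $M$-orbit of length $|O_p(M_0)|$. The longest element of the relative Weyl group is $-1$ unless $X=E_6(q)$.
\end{proof}

Put $u_1=(q+1)(q^2+1)(q^3+1)(q^4+1)$ and $u_2=(q^4+1)\Phi_5$. Then $\gcd(u_1,u_2)=q^4+1$, and this remains true if $q$ is replaced by $-q$.

For a parabolic subgroup $P$ of $E_6(q)$ of type $P_1$ or $P_6$, put $R(P)=O_p(P){:}\Spin_{10}^+(q)$. For type $P_3$ or $P_5$, put $R(P)=O_p(P){:}SL_5(q)$. The subdegrees in the next lemma are well known; see for instance \cite{Sa}.

\begin{lemma}\label{lem:E6}
Let $X=E_6(q)$, let $M<G$ with $G=MX$, and let $d=|G:M|$.
\begin{enumerate}[\rm(a)]
\item Let $M_0=P_1$. On the cosets of $M$, the orbit lengths of $P_1$ are $1$, $qu_1$, $q^8u_2$, and those of $P_6$ are $u_2$, $q^5u_1$, $q^{16}$. Hence $f(M)=q(q^4+1)$.
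\item Let $M_0=P_3$. Then $f(M)$ divides $q\Phi_5$. For $P\in\{P_3,P_5\}$, there is an $N_G(P)$-orbit $O$ on the cosets of $M$ on which $R(P)$ is transitive, and
\[
d/4<|O|<dq^3/(q^3+1).
\]
If $q\geq3$, then $|O|>d/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $G$ induces no symmetry of the diagram. So a parabolic subgroup of $X$ and its normaliser in $G$ have the same orbits. These correspond to double cosets in the Weyl group. In (a) they correspond to the decomposition $27=1+16+10$, and the Bruhat decomposition gives the stated lengths.

In (b) we have
\[
d=\frac{(q^3+1)(q^4+1)(q^9-1)(q^{12}-1)}{(q-1)(q^2-1)}.
\]
Let $O$ correspond to the longest element of the Weyl group. Then $|O|=q^{25}$ if $P=P_5$, and $|O|=q^{19}(q^2+1)\Phi_5$ if $P=P_3$. The stabiliser in $P$ of a suitable element of $O$ contains a split maximal torus and the factor $SL_2(q)$ of a Levi subgroup. Hence $R(P)$ is transitive on $O$. The inequalities follow from
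\[
q^{25}\leq|O|\leq q^{19}(q^2+1)\Phi_5<\frac{dq^3}{q^3+1}
\quad\text{and}\quad
\frac{d}{q^{25}}<\frac{(1+q^{-3})(1+q^{-4})}{(1-q^{-1})(1-q^{-2})}.
\]
Finally, $f(M)$ divides $q^{19}(q^2+1)\Phi_5$ and $d-1$, while $(d-1)_p=q$ and $q^2+1$ divides $d$.
\end{proof}

The next lemma is taken from \cite[Proposition 4.3]{ABD} for $\e=1$, and from \cite[Proposition 1]{LPS} and its proof for $\e=-1$.

\begin{lemma}\label{lem:G2}
The nontrivial subdegrees of $G_2(q)$ on the cosets of $SL_3^\e(q){:}2$ are as follows. The value $(q^2-1)(q^3-\e)$ occurs once. The value $2(q^3-1)$ occurs once if $\e=1$. The value $q^2(q^3-\e)/2$ occurs once if $q$ is odd. All the others equal $q^2(q^3-\e)$.
\end{lemma}

We also need a refinement of some cases of a theorem of Liebeck \cite[Theorem 4.1]{ABD}, and we follow his method. Here $T_1^\e$ is a torus of order $q-\e$.

\begin{lemma}\label{lem:subdeg}
Let $M$ be a maximal subgroup of $G$.
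\begin{enumerate}[\rm(a)]
\item If $X=F_4(q)$ and $M$ has type $B_4(q)$, then $f(M)$ divides $q^4+1$.
\item If $X=E_6^\e(q)$ with $q\geq3$ and $M_0=F_4(q)$, then $f(M)$ divides $6a(q^4-1)$.
\item If $X=E_6^\e(q)$ and $M$ has type $D_5^\e(q)T_1^\e$, then $f(M)$ divides $2a(q^4+1)$.
\item If $X=E_7(q)$ and $M$ has type $E_6^\e(q)T_1^\e.2$, then $f(M)$ divides $2a(q^9-\e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $p$ divides $|G:M|$. So if $z\in G\setminus M$ and $L\leq M\cap M^z$, then $f(M)$ divides $|M:L|_{p'}$.

(a) We may write $G=X\langle\phi_1\rangle$ and $M=M_0\langle\phi_1\rangle$ for a standard field automorphism $\phi_1$. Let $D=\Spin_8^+(q)$ be generated by the long root subgroups of a fixed root system. Some monomial element $z\in F_4(p)$ lies outside $M$ and normalises $L=D\langle\phi_1\rangle$. We have $|M:L|=q^4(q^4+1)$.

(b) The group $F_4(q)$ is self-normalising in $\hat X$, so $|G:X|$ divides $2a$. Take $L$ to be a subsystem subgroup $\Spin_8^-(q)$ or ${}^3D_4(q)$ of $M_0$. The corresponding algebraic group $D_4$ is centralised in $E_6$ by a $2$-dimensional torus, which has $q^2-1$ or $q^2+\e q+1$ rational points, respectively. As $q\geq3$, at least five of these points lie in $X$. The centraliser of $D_4$ in $F_4$ has order at most $4$, so some $z\in X\setminus M$ centralises $L$. The two values of $|M_0:L|_{p'}$ are $q^{12}-1$ and $(q^4-1)(q^8-1)$, and their greatest common divisor divides $3(q^4-1)$.

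(c), (d) In the adjoint algebraic group, choose a maximal torus on whose character group the Frobenius map acts as $\e q$. For a root subsystem $\Psi$, let $L_\Psi\leq\hat X$ be the group of rational points of the subgroup generated by this torus and the root subgroups for $\Psi$. Then $\hat X=XL_\Psi$, and every element $\sigma$ of the Weyl group has a representative in $X$. We may assume that $G\cap L_\Psi$ is a subgroup of $M$ of index dividing $2a$, where $\Psi$ has type $D_5$ or $E_6$, respectively \cite[Table 5.1]{LSS}. If $\Psi^\sigma\neq\Psi$, then a representative of $\sigma$ lies outside $M$. Hence
\[
f(M)\ \text{ divides }\ 2a\,|L_\Psi:L_{\Psi\cap\Psi^\sigma}|_{p'}.
\]

In (c), $\Psi\cap\Psi^\sigma$ can have type $A_4$ or $D_4$. The $p'$-parts of the two indices are $u_1$ and $u_2$ with $q$ replaced by $\e q$, and (c) follows.

In (d), $\Psi\cap\Psi^\sigma$ can have type $D_5$, so
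\begin{equation}\label{eq:E7}
f(M)\ \text{ divides }\ 2a(q^8+q^4+1)(q^9-\e)/(q-\e).
\end{equation}
Let $(q,\e)\neq(2,-1)$. By \cite[Theorem 4.1]{ABD} some nontrivial subdegree divides $|M:F_4(q)|$, so $f(M)$ divides $2a(q-\e)(q^5-\e)(q^9-\e)$. As
\[
\gcd\bigl(q^8+q^4+1,\,(q-\e)^2(q^5-\e)\bigr)=\gcd(3,q-\e),
\]
we obtain (d). If $(q,\e)=(2,-1)$, then \eqref{eq:E7} says that $f(M)$ divides $2\cdot7\cdot13\cdot513$. Here $|G:M|=2^{26}\cdot31\cdot511\cdot5461$ is divisible by $14$ and is congruent to $2$ modulo $13$. So $f(M)$ divides $513$.
\end{proof}

\section{Very large maximal subgroups of exceptional groups}\label{sec:large}

Lemma~\ref{lem:key}(a) leads us to the maximal subgroups $M$ with $|M|^2>4|G|$.

\begin{lemma}\label{lem:large}
Let $M$ be a non-parabolic maximal subgroup of $G$ not containing $X$. Put $d=|G:M|$, $r=|M|/d$ and $g=\gcd(|M|,d)$. If $r>4$, then one of the following holds:
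\begin{enumerate}[\rm(a)]
\item $M_0$ is a subfield subgroup over $\Fbb_{q^{1/2}}$, or $(X,M_0)$ has type $(G_2(q),{}^2G_2(q))$, $(F_4(q),{}^2F_4(q))$, $(E_6(q),{}^2E_6(q^{1/2}))$ or $({}^3D_4(q),G_2(q))$; in all these cases $g>r^2$;
\item $M$ is as in {\rm Table~\ref{tbl:large}}, up to an automorphism of $X$, and the bounds given there hold.
\end{enumerate}
\end{lemma}

\begin{table}[h]
\centering
\caption{The subgroups in Lemma~\ref{lem:large}(b). Blank entries are not needed.}\label{tbl:large}
\resizebox{\textwidth}{!}{
\begin{tabular}{clllll}
\hline\noalign{\smallskip}
Line & $X$ & Type of $M_0$ & $d$ & $r<$ & $g\geq$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
1 & $E_8(q)$ & $A_1(q)E_7(q)$ & $>q^{112}$ & $aq^{24}$ & $q^{56}$\\
2 & $E_7(q)$ & $A_1(q)D_6(q)$ & $>q^{64}$ & $aq^5$ & $q^{31}$\\
3 & $E_7(q)$ & $E_6^\e(q)T_1^\e.2$ & $q^{27}(q^5+\e)(q^9+\e)(q^{14}-1)/(2(q-\e))$ & $8aq^{25}$ & \\
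4 & $E_6^\e(q)$ & $D_5^\e(q)T_1^\e$ & $q^{16}(q^8+q^4+1)(q^9-\e)/(q-\e)$ & $4aq^{14}$ & $q^{16}(q^4+q^2+1)$\\
5 & $E_6^\e(q)$ & $F_4(q)$ & $q^{12}(q^5-\e)(q^9-\e)/e$ & $6aq^{26}$ & \\
6 & $F_4(q)$ & $D_4(q).Sym_3$ & $q^{12}(q^4+1)(q^8+q^4+1)/6$ & $36aq^2(q^2-1)$ & $q^{12}(q^4+q^2+1)/6$\\
7 & $F_4(q)$ & ${}^3D_4(q).3$ & $q^{12}(q^4-1)(q^8-1)/3$ & $9aq^4$ & $q^{12}(q^2-1)^2/3$\\
8 & $F_4(q)$ & $B_4(q)$ & $q^8(q^8+q^4+1)$ & & \\
9 & $G_2(q)$ & $SL_3^\e(q){:}2$ & $q^3(q^3+\e)/2$ & $4aq^2$ & \\
10 & $G_2(4)$ & $J_2$ & $416$ & & \\
11 & ${}^2E_6(2)$ & $Fi_{22}$ & $2^{19}\cdot7\cdot17\cdot19$ & & \\
\noalign{\smallskip}\hline
\end{tabular}}
\end{table}

\begin{proof}
The list is read off by comparing orders in the classification of large maximal subgroups; see \cite{LS} and \cite[Theorem 1.6]{ABD}. The precise structures are in \cite{BHR,Cr,LSS}. We include $\e=1$ in line 4, since this subgroup is maximal when $G$ induces a graph automorphism. For $p=2$, line 8 also covers $C_4(q)$. The next largest families, namely $A_1C_3<F_4$, $A_1A_5^\e<E_6^\e$, $A_7^\e<E_7$ and $D_8<E_8$, already have $r<1$.

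In (a), let $n$ be the dimension of the ambient algebraic group. Then $|M_0|^2<q^n<2e|X|$, so $r<2e|\Out(X)|$. Also $|M_0|_p=d_p=|X|_p^{1/2}$, and in each case this is at least $(2e|\Out(X)|)^2$. For instance, $q^3\geq16a^2$ for $G_2(q)$, and $q^6\geq36a^2$ for ${}^3D_4(q)$.

The bounds in the table follow from the order formulae. In lines 1 and 2 we have $|M|<aq^{136}$ and $|M|<aq^{69}$. In lines 3 and 4 we have $|M|\leq2a(q-\e)|L|$, where $L$ is the simply connected group of type $E_6^\e(q)$ or $D_5^\e(q)$, and we use $(q+1)^2(q^2-1)\leq27q^4/16$. In line 5, $|G:X|$ divides $2a$. In lines 6--9, $|G:X|$ divides $a$, because graph automorphisms do not preserve the class of $M_0$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We return to the hypotheses and notation of Section~\ref{sec:pre}. Each proposition below may also be applied to the dual of $\Dmc$.

\subsection{The primitive case}

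\begin{proposition}\label{prop:prim}
If $G$ is point-primitive, then $(\Dmc,G)$ is as in one of lines $1$--$4$ of {\rm Table~\ref{tbl:main}}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trans}, $|X:K_0|=v$. The block $B$ is a $K$-orbit, so it is a union of $K_0$-orbits of equal length. We take the cases of Theorem~\ref{thm:ABD} in turn.

\smallskip\noindent\textbf{(a)} Since $p\nmid v$, the group $K_0$ lies in a maximal parabolic subgroup, and equals it by order. If $K_0$ is not conjugate to $H_0$, its orbits have lengths $q+1$, $q^2(q+1)$ and $q^4(q+1)$, none of which divides $k=q^5$. So $K_0$ is conjugate to $H_0$, with orbit lengths $1$, $q(q+1)$, $q^3(q+1)$ and $q^5$. Hence $B$ is the set of points opposite to a point, and $\Dmc=\Hmc_i(q)$. As $G$ preserves the class of $H_0$, we have $G\leq X\langle\phi\rangle$.

\smallskip\noindent\textbf{(b)} The only maximal subgroups of $X$ of order divisible by $|H_0|$ are the groups $SL_3^\e(q){:}2$, so $K_0$ is one of them. They form two classes, which are interchanged by a graph automorphism. We may assume that the subgroup $SL_3^\e(q)$ of $H_0$ is generated by long root elements.

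On the $7$-dimensional module, the nontrivial unipotent elements of $H_0$ have Jordan type $(2,2,1,1,1)$ or $(3,3,1)$, whereas short root elements have type $(3,2,2)$. So short root elements fix no point, and therefore no block. It follows that $K_0$ is conjugate to $H_0$.

Now $k/(q^3-\e)=q^3/6$ is not an integer. By Lemma~\ref{lem:G2}, $B$ must be the unique $K_0$-orbit of length $q^2(q^3-\e)/2$. Hence $q=3$ and $\Dmc=\Omc^\e$. The outer automorphism of $G_2(3)$ moves the class of $H_0$, so $G=X$.

\smallskip\noindent\textbf{(c)} We may take $H_0=P_1$. Since $p\nmid v$, and $v$ is the least index of a proper parabolic subgroup, $K_0$ is conjugate to $P_1$ or $P_6$. So $k$ is one of the five nontrivial orbit lengths in Lemma~\ref{lem:E6}(a). We have $v-1=q(q^4+1)w$ and $(q-1)w=q^{12}+q^4-q^3-1$. Put $u=q^8+q^7+q^6+q^5+q^4-q^3$. The residues of $k-1$ modulo $w$ are as follows.
\[
\begin{array}{l|l}
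k & k-1\pmod w\\ \hline
qu_1 & u-2\\
q^8u_2 & -u\\
u_2 & u_2-1\\
q^5u_1 & q^{11}+q^{10}+q^9+q^8-q^7-2q^4+q^3\\
q^{16} & -(q^8-q^7-q^4+1)
\end{array}
\]
Each residue is nonzero and has absolute value less than $w$. This is a contradiction.
\end{proof}

\subsection{Non-parabolic overgroups}

\begin{proposition}\label{prop:nonparab}
If $H<M$ and $M$ is maximal in $G$, then $M$ is parabolic.
\end{proposition}

\begin{proof}
Suppose not. By Lemmas~\ref{lem:key}(a) and~\ref{lem:trans}, we may apply Lemma~\ref{lem:large}. The inequality $g<r^2$ of Lemma~\ref{lem:key}(b) excludes Lemma~\ref{lem:large}(a) and lines 1 and 2 of Table~\ref{tbl:large}. We treat the other lines in turn. Recall that $\kappa\geq2$ divides $f(M)$, $d-1$, $c-1$ and $|M|$. In particular, $\kappa$ is prime to $cd$.

\smallskip\noindent\textbf{Line 3.} By Lemma~\ref{lem:subdeg}, $\kappa\leq2a(q^9+1)\leq d_p$. Also $q^3+\e$ divides $g$, and $|M|_p\geq q^{36}$. Lemma~\ref{lem:key}(b) gives
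\[
q^{36}(q^3-1)<\kappa r<16a^2q^{25}(q^9+1),
\]
which is false for every $q$.

\smallskip\noindent\textbf{Line 4.} As $\kappa$ is odd for even $q$, Lemma~\ref{lem:subdeg} gives $\kappa\leq\gcd(2,q-1)\,a(q^4+1)$. Then $g<\kappa r$ yields $q^2<4\gcd(2,q-1)\,a^2$, which is false for every $q$.

\smallskip\noindent\textbf{Line 5.} The minimal degree of $F_4(q)$ exceeds $q^{15}$, so $c>q^{15}$. Let $q\geq3$. As $d$ is even, $\kappa$ is odd, and Lemma~\ref{lem:subdeg} gives $\kappa<3aq^4\leq d_p$. By Lemma~\ref{lem:key}(b),
\[
c<\kappa^2r/q^{24}<54a^3q^{10}<q^{15},
\]
a contradiction.

Let $q=2$. Then $d-1$ equals $45\cdot1441883$ if $\e=1$, and $1547\cdot14941$ if $\e=-1$. In both cases the second factor is prime to $|M|$, so $\kappa$ and $h$ divide the first. If $\e=1$, then Lemma~\ref{lem:key}(c) gives $c<45^2<2^{15}$. If $\e=-1$, it gives $c<1547\kappa\leq1547^2$, where $1547=7\cdot13\cdot17$. The maximal subgroups of $F_4(2)$ of index less than $1547^2$ have index $69615=45\cdot1547$ or $69888=2^8\cdot3\cdot7\cdot13$. One of these numbers divides $c$, and $c$ is prime to $\kappa$. Hence $\kappa=17$ and $c<17\cdot1547<69615$, a contradiction.

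\smallskip\noindent\textbf{Lines 6 and 7.} The inequality $g<r^2$ gives, respectively,
\[
q^8(q^4+q^2+1)<7776a^2(q^2-1)^2\qquad\text{and}\qquad q^4(q^2-1)^2<243a^2.
\]
Each of these forces $q=2$. In line 6 we then have $\gcd(d-1,|M|)=15$, $r<432$ and $g\geq14336$. In line 7 we have $\gcd(d-1,|M|)=91$, $r=634023936/5222400<122$ and $g\geq12288$. Both contradict $g<\kappa r$.

\smallskip\noindent\textbf{Line 8.} Put $y=q^4$. Then $d-1=(y+1)(y^3+y-1)$, and $\kappa$ divides $y+1$ by Lemma~\ref{lem:subdeg}. Every prime divisor of $|M_0|$ divides $y(y+1)(y^3-1)$. Since $3\nmid y+1$, no such prime divides $y^3+y-1$. So $h$ divides $a(y+1)$. Let $m$ be the positive integer $\rho(y+1)$. By Lemma~\ref{lem:key}(c),
\begin{equation}\label{eq:B4}
\ell\leq a(y+1-m)\qquad\text{and}\qquad c<(\kappa-1)a(y+1)<q^{10}.
\end{equation}
The maximal subgroups of $M_0$ of index less than $q^{10}$ have index $(q^8-1)/(q-1)$ or $y(y\pm1)/2$. One of these numbers divides $c$. The first is a multiple of $\kappa$, so it is excluded. If $y(y+1)/2$ divides $c$, then $\kappa=2$, and \eqref{eq:B4} gives $c<a(y+1)$, which is absurd.

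Thus $c=jy(y-1)/2$ for some $j$. This number is even, so $\kappa$ is odd, and $j\equiv c\equiv1\pmod\kappa$. By \eqref{eq:B4} we have $j<\kappa$, and so $j=1$. Hence $c-1=(y+1)(y-2)/2$, and
\[
\ell=1+m(y-2)/2,\qquad k=\ell+c\rho(d-1)=\ell+cm(y^3+y-1).
\]
The first equation and \eqref{eq:B4} give $m\leq2a$. The second gives $2k\equiv2-9m\pmod\kappa$, so $\kappa$ divides $9m-2$. As $m\kappa=\mu(y+1)$, it follows that $y+1$ divides $m(9m-2)$. Therefore $q^4+1<36a^2$, so $q=2$. But then $m(9m-2)$ is $7$ or $32$, and neither is divisible by $17$.

\smallskip\noindent\textbf{Line 9.} Here $d-1=(q^3-\e)(q^3+2\e)/2$. A subdegree of $X$ that occurs only once is a subdegree of $G$. So by Lemma~\ref{lem:G2}, $\kappa$ divides $(q^2-1)(q^3-\e)$. As $q+\e$ is prime to $q^3+2\e$, every prime divisor of $\kappa$ divides $q^3-\e$. If $\e=1$, then $\kappa$ also divides $\gcd(2(q^3-1),d-1)$, which divides $q^3-1$.

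Let $L=SL_3^\e(q)$. Since $c\geq3$, the subgroup $H\cap L$ is proper in $L$. Its index divides $c$, and $c<r<4aq^2$. By the lists of maximal subgroups of $L$, one of the following holds:
\begin{enumerate}[\rm(i)]
\item $H\cap L$ lies in a parabolic subgroup of $L$;
\item $L=SL_3(4)$ and $c\in\{56,112,120\}$;
\item $L=SU_3(5)$ and $c=50$.
\end{enumerate}
In (ii) and (iii), the condition $\kappa\mid c-1$ gives $\kappa\leq7$, contrary to $c^2<\kappa r$. In (i) with $\e=-1$, the number $q^3+1$ divides $c$, contrary to $\gcd(c,\kappa)=1$.

In (i) with $\e=1$, we have $c=j(q^2+q+1)$ for some $j$, so $\kappa$ divides $q-1$. If $j=1$, then $\kappa$ also divides $q^2+q$, so $\kappa=2$. Whatever the value of $j$, we obtain
\[
c^2/\kappa\geq(q^2+q+1)^2\min\{1/2,\,4/(q-1)\}>4aq^2>r,
\]
contrary to Lemma~\ref{lem:key}(a).

\smallskip\noindent\textbf{Lines 10 and 11.} The largest divisor of $d-1$ all of whose prime factors divide $|M|$ is $5$ and $3$, respectively. So $c<20$ by Lemma~\ref{lem:key}(c). But the minimal degrees of $J_2$ and $Fi_{22}$ are $100$ and $3510$.
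\end{proof}

\subsection{Parabolic overgroups}

\begin{proposition}\label{prop:coprime}
If $G$ is point-imprimitive, then $p$ does not divide $v$.
\end{proposition}

\begin{proof}
Suppose that $p\mid v$, so that $p\nmid\kappa$. Choose a maximal subgroup $M>H$. It is parabolic by Proposition~\ref{prop:nonparab}. By Lemma~\ref{lem:parab}(d), $X=E_6(q)$ and $M_0$ has type $P_1$, $P_6$, $P_3$ or $P_5$. Applying a graph automorphism, we may take $M_0$ to be $P_1$ or $P_3$. By Lemma~\ref{lem:E6}, $\kappa$ divides $q^4+1$ or $\Phi_5$, respectively.

By the dual of Proposition~\ref{prop:prim}, $K$ is not maximal in $G$. Choose a maximal subgroup $N>K$. The argument above applies to $N$ as well, and $\gcd(q^4+1,\Phi_5)=1$. So $N_0$ has type $P_1$ or $P_6$ if $M_0=P_1$, and type $P_3$ or $P_5$ if $M_0=P_3$. The $K$-orbit $S$ lies in a single $N$-orbit on $\Sigma$. By Lemma~\ref{lem:imp},
\begin{equation}\label{eq:lc}
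\ell<(d-1)/t\qquad\text{and}\qquad c\leq1+\kappa(\ell-1).
\end{equation}
Put $Q=O_p(M_0)$ and $R=R(M_0)$. As $R$ is normal in $M$, the index $|R:H\cap R|$ divides $c$.

\smallskip\noindent\textbf{(1)} Let $M_0=P_1$. By Lemma~\ref{lem:E6}(a), $t>qu_1$. Since $q^2u_2<u_1$, we obtain from \eqref{eq:lc} that $\ell<1+q^7u_2/u_1<1+q^5$. Hence
\[
c\leq1+\kappa(q^5-1)\leq q^9+q^5-q^4.
\]
Suppose that $(H\cap R)Q<R$. A maximal subgroup of $\Spin_{10}^+(q)$ of index less than $q^{10}$ stabilises a $1$-space of the natural module, and has index $u_2$ or $q^4(q^5-1)/\gcd(2,q-1)$. One of these numbers divides $c$, and $u_2$ is a multiple of $\kappa$. By the bound on $c$, either $c=q^4(q^5-1)$, or $q$ is odd and $c=q^4(q^5-1)/2$. Note that $q^4(q^5-1)\equiv q+1\pmod\kappa$. In the first case $\kappa$ divides $q$, which is false. In the second case $\kappa$ divides $q-1$, so $\kappa=2$ and $c<2q^5$, which is also false.

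Thus $(H\cap R)Q=R$. Now $Q$ is an irreducible $\Fbb_p\Spin_{10}^+(q)$-module of order $q^{16}>c$, so $Q\leq H$. Hence $R\leq H$ and $p\nmid v$, a contradiction.

\smallskip\noindent\textbf{(2)} Let $M_0=P_3$, and let $O$ be the $N$-orbit given by Lemma~\ref{lem:E6}(b). Then $t\geq\min\{|O|,d-|O|\}>d/(q^3+1)$. By \eqref{eq:lc}, $\ell\leq q^3$ and $c<q^3\Phi_5<q^8$.

A proper subgroup of $SL_5(q)$ of index less than $q^8$ is reducible, so its index is divisible by $\Phi_5$. Since $c$ is prime to $\kappa$, we have $(H\cap R)Q=R$. The Frattini quotient of $Q$ is a sum of two irreducible $\Fbb_pSL_5(q)$-modules, each of order $q^{10}>c$. So $Q\leq H$, and $R\leq H$. If $q=2$, this gives $c\leq|M_0:R|=6$, although $\kappa=31$. Hence $q\geq3$ and $|O|>d/2$.

Dually, $R(N_0)\leq K$, so $O$ is a $K$-orbit. As $|S|>d/2$ too, we have $S=O$. Thus $S$ has exactly $|G:N|=d$ images under $G$. By Lemma~\ref{lem:imp}(d), they form a nontrivial symmetric design on $\Sigma$, on which $G$ is flag-transitive and point-primitive. This contradicts Proposition~\ref{prop:prim}.
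\end{proof}

\begin{proposition}\label{prop:bothparab}
If both $H$ and $K$ are parabolic, then $G$ is point-primitive.
\end{proposition}

\begin{proof}
Let $H_0=P_I$, so that $H=N_G(P_I)$. Suppose that $H$ is not maximal. Then $I$ is a union of at least two orbits of $G$ on the nodes of the diagram. Each orbit $J\subset I$ gives a subgroup $M=N_G(P_J)$ with $H<M<G$.

We first show that $\kappa$ is a power of $p$. This follows from Lemma~\ref{lem:parab}(d), applied to $H$ and its overgroups, unless $X=E_6(q)$ and $I$ consists of one node from $\{1,6\}$ and one from $\{3,5\}$. In that case Lemma~\ref{lem:E6} shows that $\kappa$ divides $\gcd(q(q^4+1),q\Phi_5)=q$.

Since $\kappa$ divides $k=1+\mu(v-1)/\kappa$, the integer $(v-1)/\kappa$ is prime to $p$. Together with Lemma~\ref{lem:parab}(b), this gives
\begin{equation}\label{eq:kappa}
\kappa=(v-1)_p\geq q.
\end{equation}
For $M$ as above, $B\cap\Delta$ is a union of $(K_0\cap M_0)$-orbits of equal length. So if $p\nmid\ell$, then $B\cap\Delta$ is the orbit described in Lemma~\ref{lem:parab}(c). Since $\kappa\ell t=(\kappa-\mu)(d-1)$, we have $p\nmid\ell$ whenever $(d-1)_p=\kappa$.

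\smallskip\noindent\textbf{(1)} Suppose that some orbit $J\subset I$ is a single node with parameter $q$, or is a pair of nodes and $p$ is odd. Then $(d-1)_p=q$ by Lemma~\ref{lem:parab}(b). So $\kappa=q$ and $p\nmid\ell$. Lemma~\ref{lem:parab}(c) gives $\ell<c/q\leq\rho c$, contrary to Lemma~\ref{lem:imp}(a).

By inspection of the diagrams, only the following two cases remain.

\smallskip\noindent\textbf{(2)} Let $X={}^2E_6(q)$, and let $I$ consist of the two nodes with parameter $q^2$. Take $J$ to be the one that is not an end node. Then $q^2$ divides $v-1$ and $(d-1)_p=q^2$. So $\kappa=q^2$ and $p\nmid\ell$. But $\Delta$ is a projective line over $\Fbb_{q^2}$, on which an orbit of a parabolic subgroup has length $1$, $q^2$ or $c$. This contradicts $1<\ell<c$.

\smallskip\noindent\textbf{(3)} Let $p=2$ and let $G$ induce a graph automorphism, with $X=F_4(q)$ and $I=\{1,2,3,4\}$, or with $X=E_6(q)$ and $I=\{1,3,5,6\}$. Take $J=\{2,3\}$ or $\{3,5\}$, respectively. Then $M$ preserves the structure of a $(q+1)\times(q+1)$ grid on $\Delta$. The $2q$ other points in the row and column of $\alpha$ form an $H$-invariant set, so $\kappa$ divides $2q$.

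If $q\geq4$, then $4q$ divides $v-1$ by Lemma~\ref{lem:parab}(b), contrary to \eqref{eq:kappa}. If $q=2$, then $\ell=1+8\rho$ is odd, so $B\cap\Delta$ is a row or a column. By flag-transitivity, the same holds for every block that meets $\Delta$. Then no block contains two points of $\Delta$ lying in different rows and different columns, a contradiction.
\end{proof}

\begin{proposition}\label{prop:imprim}
If $G$ is point-imprimitive, then $(\Dmc,G)$ is as in one of lines $5$--$7$ of {\rm Table~\ref{tbl:main}}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:coprime} and Lemmas~\ref{lem:trans} and~\ref{lem:parab}(a), the groups $P=N_X(H_0)$ and $P'=N_X(K_0)$ are parabolic, with $O^{p'}(P)\leq H_0$ and $O^{p'}(P')\leq K_0$. Put $M=PH$ and $N=P'K$, so that $M_0=P$ and $N_0=P'$. We use the notation of Lemma~\ref{lem:imp} for $M$, allowing $c=1$ for the moment.

\smallskip\noindent\textbf{Step 1: the quotient is a symmetric design.} Any conjugate of $P$ meets $P'$ in a subgroup containing a maximally split torus, and this torus supplements $O^{p'}(P')$ in $P'$. So $K_0$ and $P'$ have the same orbits on $\Sigma$. Hence $S$ is $N$-invariant and has at most $|G:N|$ images under $G$. These images form a $2$-design with $1<|S|<d$, so Fisher's inequality gives $|G:N|\geq d$. Dually, $d\geq|G:N|$.

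It follows that the images of $S$ form a flag-transitive symmetric design $\Dmc'$ on $\Sigma$, with point-stabiliser $M$ and block-stabiliser $N$. It also follows that $|P':K_0|=|P:H_0|=c$. By Proposition~\ref{prop:bothparab}, $c>1$.

\smallskip\noindent\textbf{Step 2: the quotient is a hexagon design.} Suppose that $t=1$. Then $G$ is $2$-transitive on $\Sigma$, so $X$ is ${}^2B_2(q)$ or ${}^2G_2(q)$ by \cite{CKS}. Here $d-1\geq q^2$ and $c\leq q-1$. But Lemma~\ref{lem:imp} gives $d-1=\ell/(1-\rho)\leq\kappa\ell<c^2$, a contradiction.

So $d/2<|S|<d-1$, and $\Dmc'$ is nontrivial. We apply Propositions~\ref{prop:bothparab} and~\ref{prop:prim} to $\Dmc'$. They show that $X=G_2(q)$, that $G\leq X\langle\phi\rangle$, and that $\Dmc'=\Hmc_i(q)$ for some $i$. In particular, $P$ and $P'$ are opposite, and $t=(d-1)/q$.

\smallskip\noindent\textbf{Step 3: $q$ is $4$ or $16$.} Let $L=P\cap P'\cong GL_2(q)$. Both $H_0\cap L$ and $K_0\cap L$ have index $c$ in $L$ and contain $SL_2(q)$, so they are equal. Therefore $K_0\cap M_0\leq H_0$. As $H_0$ is normal in $M$, it acts trivially on $\Delta$. Since $B\cap\Delta$ is an orbit of $K\cap M$, we conclude that $\ell$ divides $|G:X|$, which divides $a$.

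By Lemma~\ref{lem:imp}, $\ell=q(1-\rho)$ and $c-\ell=(1-\rho)(c-1)$. Eliminating $\rho$ gives
\[
(q-\ell)(c-\ell)=\ell(\ell-1).
\]
Thus $p^a=q\leq\ell^2\leq a^2$, and $(q,\ell)$ is $(4,2)$, $(8,3)$ or $(16,4)$. The second is impossible because $5\nmid6$. So $q=q_0^2$ with $q_0\in\{2,4\}$, and we have $\ell=q_0$, $c=q_0+1$ and $G=X\langle\phi\rangle$.

\smallskip\noindent\textbf{Step 4: identification.} The group $H_0$ is the unique subgroup of index $c$ in $P$ containing $O^{p'}(P)$. The quotient $M/H_0$ is a Frobenius group of order $c(c-1)$, and $H/H_0$ is a Frobenius complement. So $H$ is determined up to conjugacy, and we may identify the points of $\Dmc$ with those of $\Emc_i(q_0)$.

In the same way, $K$ is the stabiliser of some point $[y]$, and $S$ consists of the classes opposite to $\langle y\rangle$. These classes contain $(q_0+1)q^5$ points. Both $B$ and $B_y$ consist of $q_0q^5$ of these points, so they intersect. Both are $K$-orbits, so $B=B_y$. Hence $\Dmc=\Emc_i(q_0)$, and $(i,q_0)\neq(2,2)$ by Proposition~\ref{prop:example}(b).
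\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}\quad
Propositions~\ref{prop:prim} and~\ref{prop:imprim} show that $(\Dmc,G)$ appears in Table~\ref{tbl:main}. The converse was established in Section~\ref{sec:example}.\qed

\medskip
\noindent{\bf Proof of Corollaries~\ref{cor:prim} and~\ref{cor:imprim}.}\quad
In lines 1--4 of Table~\ref{tbl:main}, the subgroup $H\cap X$ is maximal in $X$, so $G$ is point-primitive. In lines 5--7, $G$ is point-imprimitive by Proposition~\ref{prop:example}. Both corollaries can now be read from the table.\qed

\end{document}
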